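\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{mathpazo}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\h}{\hbar}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

{\large \bfseries The quantum curve for hypermaps by deleting one edge}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\em Abstract.} Do and Manescu showed that the partition function $Z$ for $a$-hypermaps is annihilated by $\hy^a - \hx\hy + 1$. We prove their theorem by deleting one edge from a connected rooted dessin. The edge is either a bridge or it is not, and these two cases give the two terms of the product rule. This identifies each $\hy^k Z / Z$ as a generating function, and the quantum curve follows at once. The proof needs no disconnected enumeration, no Stirling numbers and no formula for $Z$. For $a = 2$, it reduces to the argument of Arqu\`{e}s and B\'{e}raud for rooted maps.

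{\em 2020 Mathematics Subject Classification:} 05A15; 14N10; 81S10. \quad {\em Date:} December 2026

\medskip
\hrule

\section{Introduction}

Many enumerative problems are controlled by a plane curve through the topological recursion of Eynard and Orantin~\cite{EO}. Gukov and Su{\l}kowski proposed that such a curve can often be promoted to a differential operator, called a quantum curve, that annihilates the partition function of the problem~\cite{GS}. Mulase and Su{\l}kowski confirmed this for ribbon graphs~\cite{MS}, and Do and Manescu extended their result to hypermaps~\cite{DM}.

Fix a positive integer $a$, which we suppress from the notation. Consider holomorphic maps $f: S \to \mathbb{P}^1$, where $S$ is a compact connected Riemann surface of genus $g$ with distinct labelled points $p_1, \ldots, p_n$, subject to three conditions:
\begin{itemize}
\item all branch points of $f$ lie in $\{0, 1, \infty\}$;
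\item $f$ has local degree $a$ at every point above $1$; and
\item the divisor of poles of $f$ is $b_1 p_1 + \cdots + b_n p_n$.
\end{itemize}
Let $M_{g,n}(b_1, \ldots, b_n)$ be the sum of $1/|\Aut f|$ over isomorphism classes of such maps, where isomorphisms commute with the maps to $\mathbb{P}^1$ and respect the labels. These numbers count {\em $a$-hypermaps}. Their free energies and partition function are given by the following expressions.
\begin{align*}
F_{g,n}(x_1, \ldots, x_n) &= -\delta_{g,0} \, \delta_{n,1} \log x_1 + \sum_{b_1, \ldots, b_n \geq 1} M_{g,n}(b_1, \ldots, b_n) \, x_1^{-b_1} \cdots x_n^{-b_n} \\
Z(x, \h) &= \exp \bigg[ \sum_{g \geq 0} \sum_{n \geq 1} \frac{\h^{2g-2+n}}{n!} \, F_{g,n}(x, \ldots, x) \bigg]
\end{align*}

\begin{theorem}[Do and Manescu~\cite{DM}] \label{th:main}
Let $\hx = x$ and $\hy = -\h \frac{\partial}{\partial x}$. For every positive integer $a$, we have
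\[
\left[ \hy^a - \hx\hy + 1 \right] Z(x, \h) = 0.
\]
\end{theorem}

Several proofs are known. The original one converts the equation into a recursion for labelled, possibly disconnected hypermaps, and explains its Stirling number coefficients by removing a whole hyperedge. Dunin-Barkowski, Orantin, Popolitov and Shadrin derive a more general statement from multivariable loop equations~\cite{DOPS}. The shortest route that we know in the literature is to compute $Z$ first. One passes to disconnected covers by the exponential formula, counts the permutations of cycle type $(a, \ldots, a)$, and sums over the monodromy at $0$ with the generating function for Stirling numbers. This gives a hypergeometric series~\cite[Section~4.2]{DM}, on whose coefficients the equation can be checked. Alexandrov, Lewanski and Shadrin obtain the series from Schur functions and deduce the quantum curve from it~\cite[Section~7]{ALS}, while Do and Norbury follow the elementary route for a related count of dessins~\cite{DN}.

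We replace all of these steps with one bijection, and never evaluate the size of any set of covers. Write $\hy Z = YZ$. The product rule says that $\hy(WZ) = (YW + \hy W) Z$ for any series $W$. We observe that $Y$ counts connected rooted dessins and that $W \mapsto YW + \hy W$ is the operation of adding an edge at the root. The term $YW$ accounts for bridges, and the term $\hy W$ accounts for all other edges. Thus $\hy^a$ builds a root vertex of degree $a$, which is all that the theorem asserts.

The tools are old. Deleting a root edge is Tutte's method~\cite{Tut}, which Walsh and Lehman carried to higher genus~\cite{WL}. The closest precursor is the work of Arqu\`{e}s and B\'{e}raud, who used the same two cases to find a Riccati equation for rooted maps of arbitrary genus~\cite{AB}. Their equation is equivalent to the case $a = 2$, and our proof extends their idea to all $a$ by allowing the root vertex an exceptional degree. Dismantling a root vertex edge by edge also appears, with face degrees recorded, in the work of Chapuy and Do{\l}\k{e}ga~\cite{CD}, and the proof in~\cite{DOPS} likewise uses a sequence of auxiliary series. Ciobanu and Kolpakov apply the product rule in the opposite direction, passing from a hypergeometric series to higher Riccati equations for another family of hypermaps~\cite{CK}.

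Three short sections follow.
\begin{itemize}
\item In Section~\ref{sec:dessins}, we recall how covers are drawn as dessins and introduce rooted dessins.
\item In Section~\ref{sec:proof}, we give the formal meaning of Theorem~\ref{th:main} and prove it.
\item In Section~\ref{sec:consequences}, we read off the spectral curve and allow arbitrary ramification above $1$.
\end{itemize}

\section{Hypermaps and dessins} \label{sec:dessins}

\subsection{Branched covers as graphs}

A {\em dessin} is a finite connected graph, possibly with multiple edges, whose vertices are coloured black and white so that each edge has one end of each colour, together with a cyclic order on the edges at each vertex. Isomorphisms preserve the colours and the cyclic orders. A single vertex of either colour, with no edges, counts as a dessin. The cyclic orders embed a dessin cellularly in a closed oriented surface. If there are $v$ vertices, $d$ edges and $n$ faces, then the genus $g$ of this surface satisfies Euler's formula.
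\begin{equation} \label{eq:euler}
2g - 1 + n = d - v + 1
\end{equation}

The only other outside result that we use is the Riemann existence theorem, in the following classical form~\cite[Chapters~1 and~2]{LZ}. Given a connected cover $f$ branched only over $\{0, 1, \infty\}$, draw $f^{-1}([0,1])$ with the points above $0$ black and the points above $1$ white. This is a bijection from isomorphism classes of such covers to isomorphism classes of dessins with at least one edge, and it preserves the genus and the automorphism group. The degree of $f$ is the number of edges, the local degree of $f$ at a vertex is the degree of that vertex, and the poles of $f$ correspond, compatibly with automorphisms, to the faces. Hence, $M_{g,n}$ counts dessins with labelled faces whose white vertices all have degree $a$.

\subsection{Rooted dessins}

A {\em corner} is a gap between cyclically consecutive edges at a vertex, and it takes the colour of that vertex. A vertex of degree $m \geq 1$ has $m$ corners, and an isolated vertex has one. A dessin is {\em rooted} if one corner is distinguished. The edges at the root vertex are then linearly ordered, starting from the root corner.

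An automorphism that fixes a corner fixes every edge at that vertex, and hence every edge by connectedness. So automorphisms act freely on corners, and a rooted dessin has no non-trivial automorphisms. Rooted dessins will always be taken up to isomorphism.

\begin{definition}
Let $\cB$ be the set of dessins rooted at a black corner in which every white vertex has degree $a$. For $k \geq 0$, let $\cW_k$ be the set of dessins rooted at a white corner in which the root vertex has degree $k$ and every other white vertex has degree $a$. Give a dessin $D$ with $v$ vertices and $d$ edges the weight $w(D) = \h^{d-v+1} x^{-d}$, and define the following elements of $\mathbb{Q}[\h][[x^{-1}]]$.
\[
Y = x^{-1} \sum_{D \in \cB} w(D) \qquad \qquad W_k = \sum_{D \in \cW_k} w(D)
\]
\end{definition}

The isolated black vertex belongs to $\cB$ and has weight $1$. The isolated white vertex is the only member of $\cW_0$, so $W_0 = 1$.

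\section{The quantum curve for hypermaps} \label{sec:proof}

\subsection{Interpretation of the main theorem}

Separating out the logarithm in $F_{0,1}$ gives $Z = x^{-1/\h} \exp \Phi$, where
\[
\Phi = \sum_{d \geq 1} \sum_{g \geq 0} \sum_{n \geq 1} \frac{\h^{2g-2+n} \, x^{-d}}{n!} \sum_{b_1 + \cdots + b_n = d} M_{g,n}(b_1, \ldots, b_n).
\]
There are finitely many covers of each degree, so $\Phi \in x^{-1} \mathbb{Q}[\h^{\pm 1}][[x^{-1}]]$. As in~\cite[Section~4.1]{DM}, Theorem~\ref{th:main} is an identity in $x^{-1/\h} \, \mathbb{Q}[\h^{\pm 1}]((x^{-1}))$, where series are differentiated term by term. In particular, $\hy Z = (x^{-1} + \hy \Phi) Z$.

\subsection{Proof of the main theorem}

The first lemma records that differentiation chooses a root, and that the colour of the root is immaterial.

\begin{lemma} \label{lem:root}
We have $\hy Z = YZ$ and $xY = 1 + W_a$.
\end{lemma}

\begin{proof}
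Let $R_{g,n}(d)$ be the number of members of $\cB$ with genus $g$, $n$ faces and $d \geq 1$ edges. Each has $n!$ inequivalent labellings of its faces. On the other hand, a dessin with labelled faces and $d$ edges has $d / |\Aut|$ inequivalent black corners. Counting the rooted and labelled objects in both ways gives
\[
n! \, R_{g,n}(d) = d \sum_{b_1 + \cdots + b_n = d} M_{g,n}(b_1, \ldots, b_n).
\]
Therefore $\hy \Phi = \sum R_{g,n}(d) \, \h^{2g-1+n} x^{-d-1}$, which equals $Y - x^{-1}$ by equation~(\ref{eq:euler}). This proves the first identity.

For the second, note that a root corner of either colour may be specified by the edge that follows it. So the members of $\cB$ with at least one edge and the members of $\cW_a$ are the same objects: dessins with a distinguished edge in which every white vertex has degree $a$. The isolated black vertex contributes the $1$.
\end{proof}

The second lemma is the bijection.

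\begin{lemma} \label{lem:edge}
For all $k \geq 0$, we have $W_{k+1} = Y W_k + \hy W_k$.
\end{lemma}

\begin{proof}
Take $D \in \cW_{k+1}$ and delete the last edge at its root vertex. The root corner merges with the corner on the other side of this edge, and remains the root. At the black end, mark the corner $c$ that the edge has vacated. The component containing the root is a member $D'$ of $\cW_k$, and there are two cases.
\begin{itemize}
\item {\em The edge was a bridge.} The other component, rooted at $c$, is a member $D''$ of $\cB$, and $w(D) = x^{-1} w(D'') \, w(D')$.
\item {\em The edge was not a bridge.} Then $c$ is a black corner of $D'$, and $w(D) = \h x^{-1} w(D')$.
\end{itemize}
Conversely, take any $D' \in \cW_k$, and let $c$ be either the root corner of any $D'' \in \cB$ or any black corner of $D'$. Joining the root corner of $D'$ to $c$ by a new edge, placed last at the root vertex, produces a member of $\cW_{k+1}$. The two constructions are mutually inverse.

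The first case therefore contributes $Y W_k$. If $D'$ has $d$ edges, then it has $d$ black corners, and these are inequivalent since $D'$ is rooted. So the second case contributes $d \h x^{-1} w(D') = \hy \, w(D')$ for each $D'$, for a total of $\hy W_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The product rule and the two lemmas give $\hy (W_k Z) = (Y W_k + \hy W_k) Z = W_{k+1} Z$. Since $W_0 = 1$, it follows that $\hy^k Z = W_k Z$ for all $k \geq 0$. Hence,
\[
\left[ \hy^a - \hx\hy + 1 \right] Z = (W_a - xY + 1) \, Z = 0. \qedhere
\]
\end{proof}

\section{Consequences of the proof} \label{sec:consequences}

\subsection{The spectral curve and Riccati equations}

The exponent of $\h$ in $w(D)$ is the number of independent cycles of the graph $D$. Setting $\h = 0$ thus keeps only trees, in which every edge is a bridge. Lemma~\ref{lem:edge} then gives $W_k = Y^k$, and Lemma~\ref{lem:root} gives the spectral curve $Y^a - xY + 1 = 0$. This is the decomposition in~\cite[Section~5.2]{DM}. So the spectral curve and its quantisation come from the same bijection.

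\begin{example}
Write $Y'$ for $\frac{\partial Y}{\partial x}$. For $a = 2$, the two lemmas give $xY = 1 + Y^2 - \h Y'$, which is the equation of Arqu\`{e}s and B\'{e}raud~\cite{AB} after a change of variables. For $a = 3$, they give $xY = 1 + Y^3 - 3\h Y Y' + \h^2 Y''$, and hence the following expansion.
\[
Y = x^{-1} + (1 + \h)(1 + 2\h) \, x^{-4} + (1 + \h)(1 + 2\h)(3 + 15\h + 20\h^2) \, x^{-7} + \cdots
\]
\end{example}

\subsection{Arbitrary ramification}

The bijection of Lemma~\ref{lem:edge} changes the degree of no white vertex other than the root. We may therefore allow white vertices of all positive degrees. In the definition of $Z$, give each cover a factor $t_j$ for each point of local degree $j$ above $1$, where $t_1, t_2, \ldots$ are indeterminates. In $Y$ and $W_k$, give a factor $t_j$ to each white vertex of degree $j$ that does not carry the root. The proofs of $\hy Z = YZ$ and Lemma~\ref{lem:edge} are unchanged, while moving the root along its edge now gives $xY = 1 + \sum_j t_j W_j$. We conclude that
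\[
\bigg[ \sum_{j \geq 1} t_j \, \hy^j - \hx\hy + 1 \bigg] Z = 0,
\]
where only finitely many $j$ contribute to each power of $x$. Up to sign conventions, this is the generalisation of Theorem~\ref{th:main} obtained from loop equations in~\cite[Theorem~5.1]{DOPS}.

\end{document}
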